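\documentclass[pre,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Stability thresholds of the D-dimensional self-gravitating lattice gas in general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Combining the lattice equation of state with the $D$-dimensional Tolman-Oppenheimer-Volkoff and pulsation equations, we determine analytically when a self-gravitating cluster is radially unstable. For $D\geq3$ the pressure never vanishes, so a cluster is specified by its temperature $T$, central pressure $p_c$ and surface density $\rho_s$. In $3+1$ dimensions, a cold cluster with a condensed core is stable if and only if $\rho_s$ exceeds a threshold asymptotic to $[(1+p_c)/(1+3p_c)]^{1+1/T}$. Raising the central pressure can therefore restore stability. At every temperature and in every $D\geq3$ we find the number of growing modes up to a bounded error, and this number stays bounded as $p_c\to\infty$. The lattice gas has unstable equilibria in all these dimensions, including $D\geq10$, where the linear equation of state has none. At large $D$ they disappear above a temperature asymptotic to $2/(D\ln D)$.
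\end{abstract}
\maketitle

\section{Introduction}
Whether a repulsion at short distances can halt gravitational collapse is an old question in the theory of compact objects. The lattice gas is the simplest setting in which to ask it, because it is isothermal at low density and has a maximum density. Its gaseous, core-halo and condensed states have been studied in Newtonian gravity \cite{Chavanis14,Bakhti18}. Bakhti \cite{Bakhti20} coupled its equation of state (EOS) to the Tolman-Oppenheimer-Volkoff (TOV) equation in $D$ space dimensions. From numerical mass-radius curves he concluded that clusters in $3+1$ dimensions are unstable beyond a critical central pressure, and he reported similar behavior for $D=4,5,6$. The perturbation equations were not analyzed there.

The available theorems concern a different kind of matter. In $3+1$ dimensions, with an EOS that is asymptotically linear at high density, Had\v zi\'c, Lin and Rein proved instability at large central redshift \cite{HLR}. Had\v zi\'c and Lin proved the turning point principle and showed that the number of growing modes tends to infinity \cite{HL}. Hao and Xu recently proved instability and the turning point principle for liquid stars with the same high-density behavior \cite{HaoXu}. None of these results applies to an EOS with a maximum density.

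In general dimension, Chavanis \cite{Chavanis08}, Vaganov \cite{Vaganov} and Hammersley \cite{Hammersley} found that the mass oscillations of a linear EOS cease at a critical dimension close to $D=10$, as they do for the Newtonian isothermal sphere \cite{JL}. Lam proved a corresponding dichotomy for Newtonian liquid polytropes, leaving open the stability at large central density on the non-oscillatory side \cite{Lam}. These critical dimensions come from the linearization about a singular scale-invariant solution, which carries no information on a saturated core.

Our aim is to locate the stability boundary of the relativistic lattice gas, with proofs. We obtain a criterion that can be read off a single equilibrium profile (Result 1), a count of the growing modes that is uniform in the central pressure (Result 2), the asymptotically exact boundary for cold clusters (Result 3), and the threshold for stability at all radii in high dimensions (Result 4). They show that the conclusion of Ref.~\cite{Bakhti20} holds at small surface density and fails otherwise, and at low temperature they give the dividing value. The paper is arranged as follows. Secs.~\ref{sec:mod} and \ref{sec:eos} define the model and the EOS. Sec.~\ref{sec:tov} contains the estimates on the equilibria. Sec.~\ref{sec:puls} treats their pulsations, first in general and then in $2+1$, $3+1$ and higher dimensions. We end with a summary and the questions that remain open.

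\section{Model}\label{sec:mod}
We consider a perfect fluid of energy density $\rho$ and pressure $p$ in the metric
\begin{align}
ds^2=-e^{2\nu}(dx^0)^2+e^{2\lambda}dr^2+r^2d\Omega_{D-1},
\end{align}
which obeys $G_{\mu\nu}=\kappa_DT_{\mu\nu}$. The speed of light and the close-packing density are set to one, and the unit of length is fixed by $2\kappa_D/(D-1)=1$. We write
\begin{align}
n=D-2,\qquad q=\frac nD,\qquad t=\ln r,
\end{align}
and a dot denotes $d/dt$. The mean density $\bar\rho$ and the compactness $\chi$ are
\begin{align}
\bar\rho=\frac{D}{r^D}\int_0^r\rho\,r'^{D-1}dr',\qquad \chi=1-e^{-2\lambda}=\frac{r^2\bar\rho}{D}.
\end{align}
The enclosed mass $M$ is proportional to $r^n\chi$. For $D=3$, $\chi=2GM/r$.

A cluster is a regular static solution with central pressure $p_c$ and central density $\rho_c$, cut at the radius $R$ where $\rho=\rho_s$. It is held there either by a rigid wall, as in Ref.~\cite{Chavanis02}, or by a constant external pressure, as in Ref.~\cite{Yabushita}. We call it stable if all its radial modes have $\omega^2>0$, and unstable if one has $\omega^2<0$. The perturbations obey the same EOS as the equilibrium. Unless a wall is specified, every statement holds for both boundary conditions.

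The letter $C$ denotes positive constants that may change from line to line. They never depend on $p_c$ or $\rho_s$, and their dependence on $D$ and $T$ is stated in each part.

\section{Equation of state}\label{sec:eos}
Let $T$ be the thermal energy in units of the rest energy of a particle. As in Ref.~\cite{Bakhti20} it is a constant, and
\begin{align}\label{eq:eos}
p=-T\ln(1-\rho).
\end{align}
With $z=p/T$ we have
\begin{align}
\rho=1-e^{-z},\qquad w\equiv\frac p\rho\geq T,\qquad s\equiv\frac{dp}{d\rho}=\frac{T}{1-\rho}=Te^z .
\end{align}
For $\rho\leq3/4$, $w\leq2T$ and $s\leq4T$. The ratio $w/s=z/(e^z-1)$ is less than one and exceeds both $1-z/2$ and $e^{-z}$. Hence
\begin{align}\label{eq:stiff}
0<1-\frac ws<\min\Big\{\frac z2,\rho\Big\}.
\end{align}

Two parameters govern the results. The first is
\begin{align}\label{eq:Delta}
\Delta=(n-2a)^2-8(1-a)(n+4a)=(D-10)(n+4a)+36a^2,\qquad a=\frac{T}{1+T}.
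\end{align}
It is the discriminant known from the linear EOS $p=T\rho$ \cite{Chavanis08,Vaganov}. It is positive for $D\geq10$. It is negative for $3\leq D\leq9$ and $T<1$, because then $(8-n)(n+4a)\geq7+4a>36a^2$. The second, defined for $D\geq3$, is
\begin{align}\label{eq:K}
K=\Big(1+\frac1T\Big)\lambda_0,\qquad
\lambda_0=\int_0^{p_c}\Big(\frac1{q+p}-\frac1{1+p}\Big)dp=\ln\frac{n+Dp_c}{n(1+p_c)}<\ln3 .
\end{align}
By Eq.~(\ref{eq:lam}) below, $\lambda_0$ is the surface value of $\lambda$ for an incompressible star of unit density and central pressure $p_c$.

\section{TOV Equations}\label{sec:tov}
With $u=r^2\rho$ and $g=\dot\nu$, the static equations are \cite{PdLC}
\begin{align}\label{eq:tov}
\dot\chi=u-n\chi,\qquad g=\frac{n\chi+r^2p}{2(1-\chi)},\qquad \dot p=-(\rho+p)g .
\end{align}
The usual contraction argument at the center \cite{RS} gives a unique regular solution, smooth in $r^2$ and in the parameters. The density decreases outward, so $\rho\leq\bar\rho\leq\rho_c<1$ and $\dot{\bar\rho}=D(\rho-\bar\rho)\leq0$. We introduce
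\begin{align}
x=e^{2\lambda}-1,\quad y=ue^{2\lambda},\quad b=(1+w)y,\quad k=n+2g,\quad \ell=2\dot\lambda=y-nx=b-2g .
\end{align}
Note that $\ell$ has the sign of $\dot\chi$. Differentiating $b$ and $k=(n+r^2p)e^{2\lambda}$ gives
\begin{align}\label{eq:bg}
\dot b=b\Big(2+\ell-g-\frac gs\Big),\qquad \dot g=\frac{k\ell}{2}+b-y-\frac{gb}2 .
\end{align}
For the ratios
\begin{align}
\beta=\frac b{2g}=\frac{\rho+p}{q\bar\rho+p},\qquad \sigma=\frac{nx}{2g}=\frac{q\bar\rho}{q\bar\rho+p}<1,
\end{align}
Eq.~(\ref{eq:bg}) implies
\begin{align}\label{eq:beta}
\dot\beta=\beta\Big[2\sigma-(n-g)(\beta-1)-\frac gs\Big].
\end{align}
The logarithmic slope of the density is
\begin{align}\label{eq:gamma}
\gamma=-\frac{\dot\rho}{\rho}=\frac{(1+w)g}{s}=\frac{(1+w)(n\chi+wu)}{2s(1-\chi)},
\end{align}
and therefore
\begin{align}\label{eq:logit}
-\frac d{dt}\ln\frac\rho{1-\rho}\geq\frac gT .
\end{align}
Finally, $-d\lambda/dp=(\beta-1)/(\rho+p)$, so that along the solution
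\begin{align}\label{eq:lam}
\lambda=\int_p^{p_c}\Big(\frac1{q\bar\rho+p}-\frac1{\rho+p}\Big)dp .
\end{align}

In the rest of this section $D\geq3$. From $\rho\leq\bar\rho$ we get $y\leq Dx$ and $\ell\leq2x$. The function $v=(g-1)e^{-\lambda}$ starts at $-1$ and satisfies
\begin{align}
\dot v=e^{-\lambda}\Big[\frac{n+1}2\ell+2g-nx-g^2\Big]\leq e^\lambda(1-v^2).
\end{align}
Thus $v<1$, and $nx/2<g<1+e^\lambda$. This gives the Buchdahl bound $e^\lambda<D/n$ \cite{Buchdahl,PdLC}. We shall use the following bounds without further comment:
\begin{align}
g<2+\frac2n\leq4,\qquad \chi<\frac89,\qquad \chi\leq2\lambda\leq x\leq9\chi,\qquad \frac\rho{\bar\rho}\leq\beta\leq\frac1q\leq3,\qquad b<24,\qquad u<D .
\end{align}
Since $\dot p/p\geq-4(1+1/T)$, the solution exists for all $r$ and its pressure never vanishes. This is why $\rho_s$ must be prescribed.

\subsection{The halo}
Here constants depend on $D$ and $T$. We show that the solution approaches the singular sphere
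\begin{align}
\chi_\infty=\frac{4T}{4T+n(1+T)^2},\qquad u_\infty=n\chi_\infty
\end{align}
at a rate that is uniform in $p_c$. By Eq.~(\ref{eq:gamma}),
\begin{align}\label{eq:gbound}
\gamma\leq5\rho_cr^2\,\frac{(1+w)^2}{s}\leq C_0\rho_cr^2,
\end{align}
because $(1+w)^2/s$ is bounded for $z>0$. Define $t_0$ by $C_0\rho_ce^{2t_0}=1$. For $t\leq t_0$ we have $\gamma\leq e^{2(t-t_0)}$ and $\rho\geq e^{-1/2}\rho_c$. Thus $u(t_0)$ lies between two positive constants.

Let $\gamma_0(\chi,u)$ be the last expression in Eq.~(\ref{eq:gamma}) with $w=s=T$. It increases in both arguments, and $\gamma_0(\chi_\infty,u_\infty)=2$. We have $|\gamma-\gamma_0|\leq C\rho$ everywhere, and $|\gamma-\gamma_0|\leq C\rho\gamma=C|\dot\rho|$ where $\rho\leq1/2$. The part of $t\geq t_0$ with $\rho>1/2$ has bounded length, since $1/C_0\leq r^2<2D$ there. Hence $\int_{t_0}^\infty|\gamma-\gamma_0|\,dt\leq C$.

Consider the Lyapunov function of Volterra type
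\begin{align}
V=\int_{\chi_\infty}^{\chi}[\gamma_0(\chi',u_\infty)-2]\,d\chi'+u-u_\infty-u_\infty\ln\frac u{u_\infty}\geq0 .
\end{align}
Using $\dot u=u(2-\gamma)$ we find
\begin{align}\label{eq:V}
\dot V=-n(\chi-\chi_\infty)[\gamma_0(\chi,u_\infty)-2]-\frac{(1+T)(u-u_\infty)^2}{2(1-\chi)}-(u-u_\infty)(\gamma-\gamma_0).
\end{align}
The first two terms are non-positive, so $V\leq C$ and $u\geq1/C$ for $t\geq t_0$. Then $\gamma\geq1/C$ where $\rho\leq1/2$, and $\rho$ decays exponentially in $t-t_0$. On the set $0\leq\chi\leq8/9$, $1/C\leq u\leq D$, both $V$ and the magnitude of the first two terms of Eq.~(\ref{eq:V}) are comparable to $(\chi-\chi_\infty)^2+(u-u_\infty)^2$. Therefore $\dot V\leq-V/C+C\rho$, and
\begin{align}\label{eq:halo}
|\chi-\chi_\infty|+|u-u_\infty|+\rho\leq Ce^{-(t-t_0)/C},\qquad t\geq t_0 .
\end{align}
In particular $g\to2a$, $b\to4a$, $\beta\to1$ and $\sigma\to1-a$ at the same rate.

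\subsection{The edge of the core}
Here constants are independent of both $D$ and $T$. Define the edge $t_e$ by $\rho(t_e)=3/4$, with $t_e=-\infty$ if $\rho_c\leq3/4$. Put $\Lambda=\lambda/T$ and $B=b/2T$. Subtracting Eq.~(\ref{eq:K}) from Eq.~(\ref{eq:lam}) and using $(1-\rho)dp=Td\rho$, we obtain
\begin{align}\label{eq:I}
\lambda-\lambda_0=I_1-I_2-I_3,
\end{align}
where
\begin{align}
0\leq I_1=\int_p^{p_c}\frac{q(1-\bar\rho)\,dp}{(q\bar\rho+p)(q+p)}\leq3\int_p^{p_c}\Big(\frac1{\bar\rho}-1\Big)dp,\qquad
I_2=T\int_\rho^{\rho_c}\frac{d\rho}{(\rho+p)(1+p)}.
\end{align}
The term $I_3\in[0,2p]$ is the part of the integral in Eq.~(\ref{eq:K}) below $p$. At a finite edge each $I_j$ is at most $CT$, because $1-\bar\rho\leq1-\rho$. Hence
\begin{align}\label{eq:edge}
|\Lambda(t_e)-K|\leq C .
\end{align}
If $\rho_c\leq3/4$ then $\lambda_0\leq2T\ln4$, so $K\leq C$. The same bound holds if $T>1$. Large $K$ therefore implies a finite edge and $T\leq1$. In that case $\chi(t_e)$ and $e^{2t_e}/D$ are comparable to $KT$, and $\chi_\infty\geq T/2n$.

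Outside the edge, $g/s\geq b/24T$, and Eq.~(\ref{eq:bg}) gives $\dot B\leq B(18-B/12)$. The right side of the next formula is a supersolution of this inequality, so
\begin{align}\label{eq:B}
B(t_1+\tau)\leq216+\frac{12}{\tau+12/B(t_1)},\qquad t_1\geq t_e,\quad \tau\geq0 .
\end{align}
We also have $\dot\Lambda\leq18\Lambda$ and $\dot\Lambda\leq B-n\Lambda$. We use the first inequality on $[t_e,t_e+1/n]$ and the second afterwards, where $B\leq228n$. This gives
\begin{align}\label{eq:Lam}
\Lambda(t_e+\tau)\leq C+\Big(1+\frac Cn\Big)\Lambda(t_e)\min\{1,e^{1-n\tau}\}.
\end{align}
If $t_e=-\infty$, letting $t_1\to-\infty$ gives $B\leq216$, and so $\Lambda\leq216$, everywhere.

\section{Pulsation Equations}\label{sec:puls}
We follow Chandrasekhar \cite{Chandra}; for general $D$ see also Ref.~\cite{Feng}. Let $\xi e^{i\omega x^0}$ be the radial displacement, and let $\phi=\delta p/(\rho+p)$ and $\psi=2\delta\lambda$ be Eulerian perturbations. The $0r$ Einstein equation gives $\psi=-b\xi/r$. The $00$ and $rr$ equations keep their static forms $\ell-n=(u-n)e^{2\lambda}$ and $k=(n+r^2p)e^{2\lambda}$ to first order. The Euler equation reads $\dot\phi+\delta g=\omega^2e^{2\lambda-2\nu}r\xi$. Together they give
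\begin{align}\label{eq:lin}
\dot\phi=-\frac b2\phi-\Big(\frac k2+\frac{\omega^2e^{-2\nu}}{\rho+p}\Big)\psi,\qquad \dot\psi=\frac bs\phi+(\ell-n)\psi .
\end{align}
At a wall, $\psi(R)=0$. At constant external pressure, $\zeta(R)=0$, where $\zeta=\phi+\psi/2\beta$ is the Lagrangian pressure perturbation divided by $\rho+p$. For the mass perturbation $f=r^ne^{-2\lambda}\psi$, Eq.~(\ref{eq:lin}) is the Sturm-Liouville equation
\begin{align}
-\frac d{dt}\Big[\frac{se^{\nu+\lambda}}{r^D(\rho+p)}\dot f\Big]-\frac{ke^{\nu+3\lambda}}{2r^n}f=\omega^2\frac{e^{3\lambda-\nu}}{r^n(\rho+p)}f .
\end{align}
In terms of $f/r^D$ it is a radial elliptic problem with regular coefficients on a ball of dimension $D+2$, so its spectrum is discrete.

From now on $(\phi,\psi)$ is the regular solution of Eq.~(\ref{eq:lin}) with $\omega=0$ and $\phi=1$ at the center. Near the center, $\psi$ is positive and of order $r^2$. By Sturm's oscillation theorem \cite{Weidmann}, the number $N$ of growing modes with a wall equals the number of zeros of $\psi$ in $0<r<R$. At constant pressure one adds one if $\psi\zeta<0$ or $\psi=0$ at $R$.

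It is useful to work with
\begin{align}
\epsilon=\beta-1+\frac\psi{2\phi}.
\end{align}
The ratio $\theta=\psi/2\phi$ obeys $\dot\theta=g\beta/s+(3g\beta-k)\theta+k\theta^2$. When Eq.~(\ref{eq:beta}) is added, the sound speed cancels:
\begin{align}\label{eq:ric}
\dot\epsilon=F(\epsilon)\equiv2\beta\sigma-[\beta(2n+g)-k]\,\epsilon+k\epsilon^2,\qquad 0<\epsilon(-\infty)\leq\frac2n .
\end{align}
This is a relativistic analogue of the device by which Cabr\'e and Capella remove the nonlinearity from the stability condition of radial solutions \cite{CC}. As long as $\phi>0$, $f$ increases, so $\psi$ and $\zeta$ are positive. At a first zero of $\phi$, $\epsilon\to+\infty$. A finite upper barrier for $\epsilon$ therefore proves stability.

The zeros of $\zeta=\phi(1+\epsilon)/\beta$ occur at $\epsilon=-1$, where $F>0$. After its first zero, $\zeta$ thus stays negative until $\psi$ vanishes. Let $\rho_{\rm crit}$ be the density at the first zero of $\psi$ (wall) or of $\zeta$ (constant pressure), with $\rho_{\rm crit}=0$ if there is no zero. The cluster is stable for $\rho_s>\rho_{\rm crit}$ and unstable for $\rho_s<\rho_{\rm crit}$.

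\medskip\noindent
{\bf Result 1.} {\it Let $D\geq2$ and $T>0$. (i) If $\dot\chi>0$ for $0<r<R$, the cluster is stable with a wall. (ii) If $\gamma<2$ for $r\leq R$, then $\phi$ and $\psi$ are positive there and the cluster is stable. (iii) If $\dot\chi=0$ and $\ddot\chi\geq0$ at some $0<r\leq R$, as at a local minimum of the compactness, the cluster is unstable.}

\medskip
For a linear EOS, rescaling the equilibrium produces an exact marginal mode \cite{Chavanis02}. The lattice breaks this symmetry with a definite sign, which allows a comparison of the kind used for semilinear equations \cite{Kwong}. Put $A=2s/(1+w)$ and $\phi_0=A-g=A(1-\gamma/2)$. Eq.~(\ref{eq:bg}) gives
\begin{align}\label{eq:scal}
\dot\phi_0=-\frac b2\phi_0-\frac k2\ell+S,\qquad \dot\ell=\frac bs\phi_0+(\ell-n)\ell,\qquad S=\dot A+y(s-w).
\end{align}
From $\dot s/s=-g(z+\rho/T)$ and $\dot w=-g(1+w)(1-w/s)$ we find
\begin{align}
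S=Ag\Big[(1+\beta)\Big(1-\frac ws\Big)-z-\frac\rho T\Big]<0 .
\end{align}
The sign follows from Eq.~(\ref{eq:stiff}) and $\beta\leq1+1/w\leq1+1/T$. The Wronskian $\mathcal W=r^ne^{\nu-\lambda}(\psi\phi_0-\phi\ell)$ vanishes at the center and obeys $\dot{\mathcal W}=r^ne^{\nu-\lambda}\psi S$. It is therefore negative up to and including the first zero of $\psi$.

At that zero $\phi<0$, so $\ell<0$. This proves (i). If $\gamma<2$, then $u$ increases, so $n\chi<u$ and $\ell>0$. Hence $\psi>0$, and $\mathcal W<0$ gives $\phi\ell>\psi\phi_0>0$. This proves (ii). At the point described in (iii), Eq.~(\ref{eq:scal}) gives $\phi_0\geq0$. If $\psi$ had not vanished earlier we would have $\mathcal W\geq0$ there, a contradiction. This proves (iii).

\medskip\noindent
{\bf Result 2.} {\it For $D\geq3$ and $T>0$ there is a constant $C(D,T)$ such that every cluster satisfies}
\begin{align}\label{eq:count}
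\Big|N-\frac{\sqrt{\max\{-\Delta,0\}}}{4\pi}\,\ln\frac{\rho_c}{\rho_s}\Big|\leq C(D,T).
\end{align}

For $t\leq t_0$, $\psi$ has no zero by Result 1(ii), and $\ln(\rho_c/\rho)\leq1/2$. For $\tau=t-t_0\geq0$, the bounds on $u$ give $\ln(\rho_c/\rho)=2\tau+O(1)$. By Eq.~(\ref{eq:halo}), the matrix of Eq.~(\ref{eq:lin}) is
\begin{align}
\begin{pmatrix}-2a&-(n+4a)/2\\ 4(1-a)&-n\end{pmatrix}+O(e^{-\tau/C}),
\end{align}
and the constant part has discriminant $\Delta$. The vector $(\phi,\psi)$ always crosses the line $\psi=0$ in the same sense of rotation, so the zeros of $\psi$ count its half-turns.

If $\Delta<0$, a constant change of basis makes the angular velocity equal to $\sqrt{-\Delta}/2+O(e^{-\tau/C})$. Integration gives Eq.~(\ref{eq:count}). If $\Delta\geq0$, put $k_\infty=n+4a$ and $\Theta=(n-2a)/2k_\infty$. For bounded $\epsilon$,
\begin{align}\label{eq:Finf}
F(\epsilon)=k_\infty(\epsilon-\Theta)^2-\frac{\Delta}{4k_\infty}+O(e^{-\tau/C}).
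\end{align}
For $\tau\geq\tau_1(D,T)$, the curve $\Theta-1/(2k_\infty\tau)$ cannot be crossed from below. Since $\epsilon$ returns from $-\infty$ after a zero of $\phi$, there is at most one such zero in this range, and hence at most two zeros of $\psi$. For $\tau\leq\tau_1$ the angular velocity is bounded. This completes the proof.

Because $\rho_c<1$, the number of growing modes at fixed $\rho_s$ stays bounded as $p_c\to\infty$. For the stars of Ref.~\cite{HL} it diverges.

\subsection{2+1 Dimensions}
For $D=2$ we have $q=0$, and the integral in Eq.~(\ref{eq:lam}) diverges as $p\to0$. Hence $\chi\to1$ for every $T$ and $p_c$. This is the known universal mass of $2+1$ gravity \cite{CF,Chavanis08}, and it explains the constant mass seen in Ref.~\cite{Bakhti20}. Since $\dot\chi=u>0$, Result 1(i) shows that every cluster bounded by a wall is stable.

\subsection{3+1 Dimensions}
For $D=3$, $-\Delta=(7+42T-T^2)/(1+T)^2$, which is positive at all the temperatures considered in Ref.~\cite{Bakhti20}. Whenever $\Delta<0$, Result 2 shows that a cluster is unstable once $\rho_c/\rho_s$ exceeds a constant. At small $\rho_s$ this proves instability for all $p_c$ above a value of order $\rho_s$.

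The limiting mass, however, is set by the surface density. The bound $u<D$ gives $M\leq C\rho_s^{-n/2}$, and the stable clusters cut at $t_0$ have $M\geq\rho_s^{-n/2}/C$, with $C=C(D,T)$. The largest stable mass in $3+1$ dimensions therefore diverges like $\rho_s^{-1/2}$ as $\rho_s\to0$. At the other extreme, $\rho_s\geq1/3$ implies $\rho>q\bar\rho$, that is $\dot\chi>0$. A cluster with a wall is then stable at every central pressure and temperature.

At low temperature the boundary between the two behaviors can be found sharply. The proof is the same in every dimension.

\medskip\noindent
{\bf Result 3.} {\it Fix $D\geq3$. As $K\to\infty$, uniformly in $T$ and $p_c$,}
\begin{align}\label{eq:main}
\rho_{\rm crit}=e^{-K}\Big[1+O\Big(\frac{\ln K}{K}\Big)\Big].
\end{align}
{\it For $D=3$, $e^{-K}=[(1+p_c)/(1+3p_c)]^{1+1/T}$.}

\medskip
In this proof constants depend only on $D$. We have $T=O(1/K)$, and we set $\tau=t-t_e$. We shall find a plateau of the density on which stability is lost.

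{\it Profile near the edge.} Since $r^n\chi$ increases and $\chi/r^2$ decreases, $g/T\geq n\chi/2T\geq\kappa K$ for $|\tau|\leq1$, with some $\kappa(D)>0$. Eq.~(\ref{eq:logit}) gives
\begin{align}\label{eq:layer}
1-\rho\leq e^{-\kappa K\min\{|\tau|,1\}}\quad(\tau\leq0),\qquad \rho\leq3e^{-\kappa K\min\{\tau,1\}}\quad(\tau\geq0).
\end{align}
It follows that $1-\bar\rho(t_e)=O(1/K)$. For $\tau\geq0$ we have $\bar\rho\geq\bar\rho(t_e)e^{-D\tau}$, and so $\beta\leq C\rho e^{D\tau}$.

{\it Stability up to the plateau.} Let $t_1=t_e-K^{-1/2}$. For $t\leq t_1$ we have $z\geq\kappa\sqrt K$, and Eq.~(\ref{eq:gbound}) gives $\gamma\leq CK(1+z)^2e^{-z}<2$. By Result 1(ii), $\phi$ and $\psi$ are positive up to $t_1$. Beyond $t_1$ we follow $J=-1/(1+\epsilon)=-\phi/(\beta\zeta)$. It is negative at $t_1$ and tends to $+\infty$ at the first zero of $\zeta$, which precedes that of $\psi$. Eq.~(\ref{eq:ric}) becomes
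\begin{align}
\dot J=k+[\beta(2n+g)+k]J+\beta(2\sigma+2n+g)J^2 .
\end{align}
Thus $\hat J=1+\max\{J,0\}$ satisfies $d\hat J/dt\leq C_2(\hat J+\beta\hat J^2)$ for some $C_2(D)$, and
\begin{align}\label{eq:J}
\frac{e^{C_2(t-t_1)}}{\hat J(t)}\geq1-C_2\int_{t_1}^t\beta\,e^{C_2(t'-t_1)}dt' .
\end{align}
Take $\eta=\kappa/[2(C_2+D+1)]$ and $t_2=t_e+\eta K$. By Eq.~(\ref{eq:layer}), the integral in Eq.~(\ref{eq:J}) is $O(K^{-1/2})$ for $t\leq t_2$. Hence $J$ remains finite, and $\rho_{\rm crit}<\rho(t_2)$.

{\it Height of the plateau.} We evaluate Eq.~(\ref{eq:I}) at $t_2$. Eq.~(\ref{eq:layer}) gives $\int_0^{\eta K}\rho e^{D\tau}d\tau=O(1/K)$, so the mass between $t_e$ and $t_2$ is a small fraction of the core mass. Therefore
\begin{align}\label{eq:small}
\Lambda(t_2)\leq CKe^{-n\eta K}.
\end{align}
The term $I_3/T$ is also exponentially small.

Inside the edge, $1-\bar\rho\leq\min\{1-\rho,C/K\}$. The contribution of this region to $I_1/T$ is at most
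\begin{align}
C\int_{3/4}^1\min\Big\{1,\frac C{K(1-\rho)}\Big\}d\rho=O\Big(\frac{\ln K}K\Big).
\end{align}
Outside the edge, $1/\bar\rho-1\leq C(\tau+1/K)e^{D\tau}$. Also $|\dot p|\leq C\rho x\leq CKT\rho$ by Eq.~(\ref{eq:Lam}). The contribution to $I_1/T$ is at most
\begin{align}
CK\int_0^{\eta K}\Big(\tau+\frac1K\Big)\rho\,e^{D\tau}d\tau=O\Big(\frac1K\Big).
\end{align}
For $I_2$ we use
\begin{align}
0\leq\frac1{(1+T)\rho}-\frac1{(\rho+p)(1+p)}\leq T\Big(\frac{z-\rho}{\rho^2}+\frac z\rho\Big).
\end{align}
The bracket is integrable over $0<\rho<1$, and $1-\rho_c\leq e^{-\kappa K}$. Hence $I_2/T=-(1+T)^{-1}\ln\rho(t_2)+O(1/K)$. Inserting these estimates in Eq.~(\ref{eq:I}) gives
\begin{align}\label{eq:plateau}
-\ln\rho(t_2)=K+O\Big(\frac{\ln K}K\Big).
\end{align}

{\it Instability on the plateau.} At $t_2$ we have $\beta\leq Ce^{-\kappa K/2}<1$, so $\dot\chi<0$. Also $\chi(t_2)<\chi_\infty$ by Eq.~(\ref{eq:small}). Since $\chi\to\chi_\infty$, there is a first zero $t_3>t_2$ of $\dot\chi$, and Result 1(iii) gives $\rho_{\rm crit}>\rho(t_3)$. On $[t_2,t_3]$ we have $u\leq n\chi\leq n\chi(t_2)$, so $\gamma\leq CKe^{-n\eta K}$. In particular $\dot u\geq u$, and
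\begin{align}
t_3-t_2\leq\ln\frac{n\chi(t_2)}{u(t_2)}\leq-\ln\rho(t_2)\leq2K .
\end{align}
Thus $\rho(t_3)/\rho(t_2)$ is exponentially close to one, and Eq.~(\ref{eq:main}) follows from Eq.~(\ref{eq:plateau}).

\medskip
In $3+1$ dimensions, $K$ increases with $p_c$ up to the limit $(1+1/T)\ln3$. At low temperature, the fate of the clusters with large central pressure is therefore decided by comparing $\rho_s$ with
\begin{align}
\rho_s^{\,*}=3^{-1-1/T}\,[1+O(T\ln(1/T))].
\end{align}
Below this value they are unstable, as proposed in Ref.~\cite{Bakhti20}. Above it they are stable, and by Eq.~(\ref{eq:edge}) the compactness of their cores comes within $O(T)$ of the Buchdahl value $8/9$. For $2\rho_s^{\,*}<\rho_s\ll1$, the sequence of increasing $p_c$ starts stable, is unstable for $1\ll K\leq\ln(1/2\rho_s)$, and is stable again for all $K\geq\ln(3/2\rho_s)$. The last branch is the relativistic continuation of the condensed phase of Refs.~\cite{Chavanis14,Bakhti18}, and it does not end in an Oppenheimer-Volkoff instability.

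\subsection{Higher Dimensions}
For $3\leq D\leq9$ and $T<1$, Result 2 shows that every equilibrium is unstable when cut at a large enough radius. For $D\geq10$ the halo no longer oscillates, and we can ask whether an equilibrium is stable at all radii, that is, whether $\rho_{\rm crit}=0$.

\medskip\noindent
{\bf Result 4.} {\it (i) For $D\geq10$ and any $T$, $\rho_{\rm crit}=0$ if $p_c$ is small enough. (ii) For $D\geq18+6/T$, $\rho_{\rm crit}=0$ for every $p_c$. (iii) There is a numerical constant $C_1$ such that, for all $D\geq3$, $T$ and $p_c$,}
\begin{align}
K\geq\ln D+C_1\ln\ln D\quad&\Longrightarrow\quad\rho_{\rm crit}>0,\label{eq:up}\\
K\leq\ln D-C_1\ln\ln D\quad&\Longrightarrow\quad\rho_{\rm crit}=0.\label{eq:down}
\end{align}

{\it Dilute clusters.} For $n\geq8$ we have $\Theta>1/4\geq\epsilon(-\infty)$. Consider first the linear EOS $p=T\rho$. There $S=0$, so $(\phi,\psi)$ is a positive multiple of $(2a-g,\ell)$. Up to a first contact with $\epsilon=\Theta$, we therefore have $g<2a$ and $\beta>1$. With $\sigma=1-a\beta$, the quantity $F(\Theta)$ decreases with $\beta$, and at $\beta=1$ it increases with $g$. It is thus at most its value at $\beta=1$, $g=2a$, which is $-\Delta/4k_\infty<0$. No contact can occur, and this bound holds at all radii. This also proves the stability of the linear EOS for $D\geq10$ found in Ref.~\cite{Chavanis08}.

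As $\rho_c\to0$, the functions $\beta$, $\sigma$ and $g$ of the lattice gas converge to those of the linear EOS, uniformly for bounded $\rho_cr^2$. For large $\rho_cr^2$, Eq.~(\ref{eq:Finf}) gives $F(\Theta)<0$ uniformly in $\rho_c$. Hence $\Theta$ is a barrier at all radii when $\rho_c$ is small, which proves (i).

{\it An explicit range.} If $n\geq16+6/T$, then $g<g_1=17/8$. Put $\delta=g_1/[T(n-g_1)]<1$. The right side of Eq.~(\ref{eq:beta}) is positive at $\beta=1-\delta$, and $\beta>1$ at the center. So $\beta>1-\delta$ everywhere. Using $0<n/2+g/4-2\leq(n-g_1)/2$, we get
\begin{align}
F\Big(\frac14\Big)\leq-(1-\delta)\Big(\frac n2+\frac g4-2\Big)+\frac{5k}{16}\leq\frac1{16}\Big(45-3n+\frac{17}T\Big)<0 .
\end{align}
Thus $1/4$ is a barrier, which proves (ii).

{\it Instability.} In the proof of (iii), constants are independent of $D$ and $T$. If $C_1$ is large, the hypothesis of Eq.~(\ref{eq:up}) makes $K$ large. Let $t_1=t_e+\ln K$. By Eqs.~(\ref{eq:edge}) and (\ref{eq:Lam}), $\Lambda\leq C$ for $t\geq t_1$. Since $g\geq-\dot\lambda$, Eq.~(\ref{eq:logit}) gives
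\begin{align}
\rho(t)\leq3e^{\Lambda(t)-\Lambda(t_e)}\leq Ce^{-K},\qquad t\geq t_1 .
\end{align}
With $e^{2t_e}\leq CDKT$, integration of $\dot\chi=u-n\chi$ from $t_1$ yields
\begin{align}\label{eq:dip}
\frac{n\chi(t_1+\tau)}T\leq Cne^{-n\tau}+CDK^3e^{2\tau-K}.
\end{align}
Fix $\tau$ so that the first term is below $1/4$ for all $n\geq1$. The second is below $1/4$ if $K-3\ln K\geq\ln D+C$, and this follows from the hypothesis when $C_1$ is large. Then $\chi(t_1+\tau)<T/2n$, so it is smaller than both $\chi(t_e)$ and $\chi_\infty$. The compactness has a local minimum, and Result 1(iii) proves Eq.~(\ref{eq:up}).

{\it Stability.} Since $K>0$, the hypothesis of Eq.~(\ref{eq:down}) forces $D$ to be as large as we wish when $C_1$ is large. Put $L=\ln D$, $\delta=1/L\leq1/2$ and
\begin{align}
\Phi=\ln\bar\rho+\frac{1-\delta}2Dt,\qquad \dot\Phi=D\Big(\frac\rho{\bar\rho}-\frac{1+\delta}2\Big).
\end{align}
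We first show that
\begin{align}\label{eq:drop}
\Phi(t_1)-\Phi(t_2)\leq\frac K2+C\ln L\qquad\text{for all }t_1<t_2 .
\end{align}
Because $\Phi\to-\infty$ at the center, it suffices to take for $t_1$ an interior maximum of $\Phi$ on $(-\infty,t_2]$. There $\rho=(1+\delta)\bar\rho/2$, so $\bar\rho\leq2\rho$ and $t_1\geq t_e$. Since $K\leq L$, Eqs.~(\ref{eq:edge}) and (\ref{eq:Lam}) give $\Lambda(t_1)\leq K+C$. Moreover $B(t_1)\leq y/2T+y\leq CD\Lambda(t_1)+24\leq CDL$.

Let $X=D(t_2-t_1)$ and $Y=\ln[\bar\rho(t_1)/\bar\rho(t_2)]$. From $\dot{\bar\rho}\geq-D\bar\rho$ we have $Y\leq X$. We also have $Y\leq\ln2+\int_{t_1}^{t_2}\gamma\,dt$, with $\gamma\leq g/T+g=B-\dot\Lambda+g$. Eq.~(\ref{eq:B}) then gives
\begin{align}
Y\leq K+C+\frac{CX}D+12\ln(1+CLX).
\end{align}
We combine the two bounds on $Y$ with weights $1/2-\delta$ and $1/2+\delta$. Since $\delta K\leq1$,
\begin{align}
\Phi(t_1)-\Phi(t_2)=Y-\frac{1-\delta}2X\leq\frac K2+C+12\ln(1+CLX)-\Big(\frac1{2L}-\frac CD\Big)X .
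\end{align}
Maximizing over $X\geq0$ proves Eq.~(\ref{eq:drop}).

Now set $\mu=D/2L$ and $W=e^{2\Phi+\mu t}$. For large $D$,
\begin{align}
\beta(2n+g)-k\geq2D\frac\rho{\bar\rho}-D-10\geq\frac{\dot W}W .
\end{align}
For $\epsilon\geq0$, Eq.~(\ref{eq:ric}) therefore implies
\begin{align}\label{eq:Weps}
\frac d{dt}(W\epsilon)\leq6W+\frac{2D}W(W\epsilon)^2 .
\end{align}
We build a barrier as in Hille's non-oscillation criterion \cite{Hille}. Let $P=\int_{-\infty}^tW\,dt'$ and $Q=\int_t^\infty dt'/W$. By Eq.~(\ref{eq:drop}), $W(t_1)/W(t_2)\leq L^Ce^Ke^{-\mu(t_2-t_1)}$. For large $C_1$ this gives
\begin{align}
PQ\leq\frac{L^Ce^K}{\mu^2}<\frac1{48D}.
\end{align}
The function $Z=6P+1/(8DQ)$ then satisfies $Z<1/(4DQ)$, and so
\begin{align}
\dot Z=6W+\frac1{8DWQ^2}>6W+\frac{2D}WZ^2 .
\end{align}
Near the center $0<\dot W/W<D$, so $Z/W>6/D>\epsilon$. By Eq.~(\ref{eq:Weps}), $\epsilon$ can never reach $Z/W$. This proves Eq.~(\ref{eq:down}).

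\medskip
Result 4(iii) identifies a critical temperature. At large $D$, $\lambda_0=2p_c[1+O(1/D)]/[D(1+p_c)]$ uniformly in $p_c$. Write
\begin{align}
T=\vartheta\,T_c,\qquad T_c=\frac2{D\ln D},
\end{align}
and let $D\to\infty$ at fixed $\vartheta$. Then $K/\ln D\to p_c/[\vartheta(1+p_c)]$. For $\vartheta>1$, every cluster is stable, whatever its radius and central pressure. For $\vartheta<1$, the central pressure beyond which large clusters are unstable tends to
\begin{align}
p_c^{\,*}=\frac{\vartheta}{1-\vartheta}=\frac T{T_c-T}.
\end{align}
The linear EOS has no unstable equilibria in these dimensions, so this instability is caused by the lattice itself.

\section{Conclusion}
We have determined how the exclusion constraint moves the threshold of radial instability in general relativity. It bounds the number of growing modes at fixed surface density. For cold clusters it places the stability boundary at $\rho_s\simeq e^{-K}$, so that in $3+1$ dimensions a large central pressure leads to instability only if the surface density is below about $3^{-1-1/T}$. For $D\geq10$ it creates an instability that is absent for the linear EOS, and at large $D$ this instability disappears above $T_c\simeq2/(D\ln D)$.

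These statements concern linear radial perturbations of the barotropic model of Ref.~\cite{Bakhti20}, and they do not identify the end state of an instability. That model has no Tolman temperature gradient, and its sound speed exceeds that of light where $\rho>1-T$. The limit $p_c\to\infty$ is thus an idealization, like Schwarzschild's incompressible star. Result 3 does cover causal clusters, because $p_c=T\ln(1/T)$ gives $K\to\infty$ as $T\to0$. We have not optimized $C_1$, and the exact critical temperature at moderate dimensions such as $D=10$ remains open. Non-radial perturbations and a negative cosmological constant are natural next steps.

\end{document}
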